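\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\fp}{\mathrm{fp}}
\newcommand{\bdry}{\mathrm{bdry}}

\title{A Short Proof of Fast Absorption in the Mixed Moran Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $\lambda$-mixed Moran process, mutants of fitness $r$ compete with residents of
fitness $1$ on an $n$-vertex graph. A step follows the Birth-death rule with probability
$\lambda$ and the death-Birth rule otherwise. Brewster, Huang, Mitzenmacher, and Nowak proved
that for $r>1$, on almost regular graphs and hence on Erd\H{o}s--R\'enyi random graphs, the
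absorption time is $O_r(n^4)$ and the fixation probability is $\Omega_r(n^{-2})$, so that the
latter can be approximated in polynomial time.

We give a short proof that treats all $\lambda$ and all configurations alike. Under either
rule, the sum of the mutants' degrees does not decrease in expectation, and so its square
increases in expectation until absorption. The same lines improve the fixation probability to
$\Omega_r(n^{-1})$ and, on random graphs, the absorption time to $O(n^3)$.
\end{abstract}

\section{Introduction}
A new mutation either takes over a population or disappears from it. The Moran
process~\cite{Mor58} is a basic model of this competition, and evolutionary graph
theory~\cite{LHN05} adds spatial structure by letting offspring travel only along the edges of
a graph. One then asks how likely the mutants are to win (the \emph{fixation probability}) and
how long it takes, on average, for either side to win (the \emph{absorption time}).

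The answers depend on the order of events within a step. The \emph{Birth-death (Bd)} rule picks
a parent first and then a neighbor for it to replace, while the \emph{death-Birth (dB)} rule
vacates a vertex first and then picks a neighbor to fill it. The \emph{$\lambda$-mixed Moran
process} tosses a coin of bias $\lambda$ at each step to decide between the two.

Brewster, Huang, Mitzenmacher, and Nowak~\cite{BHMN26} analyzed this process for mutants of
fitness $r$. Their main theorem \cite[Theorem~4.7]{BHMN26} concerns fixed $r>1$ and
$G\sim G(n,p)$ with $p=\omega(\log n/n)$. With high probability, for all $\lambda$ and all
nonempty initial sets, the absorption time is $O_r(n^4)$, the fixation probability is
$\Omega_r(n^{-2})$, and the fixation probability has a fully polynomial randomized
approximation scheme (FPRAS). It rests on \cite[Theorem~4.3]{BHMN26}, which gives these two
bounds whenever the degrees are within a factor $\alpha$ of each other and $r\ge\alpha^2$.

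Their proof looks for a potential with \emph{strictly} positive drift, and this search accounts
for most of its length. For $\lambda\ge1/2$ the potential is the number of mutants, and the
argument draws on separate analyses of $\lambda=1/2$ and of regular graphs. For $\lambda\le1/2$
the potential is the sum of the mutants' degrees. Its drift can vanish, so the configurations
are split into two classes and the process is replaced by an auxiliary chain that skips the bad
class.

In this paper, we prove both theorems without strict drift. The degree sum has nonnegative
drift under each rule separately, which takes one line per rule to check. It also keeps moving
until absorption, so its square gains a fixed amount per step in expectation. The square is
bounded, and the theorems follow by summing over the steps. The argument needs no second
potential, classification of configurations, auxiliary chain, or drift theorem, and $\lambda$
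never enters a calculation.

Our bounds are also sharper. The fixation probability is at least $1/(\alpha n)$. On random
graphs the absorption time is at most $8n^3$, and the FPRAS simulates $O(n^3/\varepsilon^2)$
steps, compared with a budget of $O_r(n^{12}/\varepsilon^4)$ in~\cite{BHMN26}.

\paragraph{Related Work}
For pure Bd updates, D\'iaz et al.~\cite{DGM14} obtained polynomial absorption time and a Monte
Carlo FPRAS, and Goldberg, Lapinskas, and Richerby~\cite{GLR20} made the time bound nearly
tight. For pure dB updates, the degree sum is the classical martingale of the neutral voter
model (see~\cite{SAR08}). Durocher et al.~\cite{DKPT22} used it, with a separate treatment of
bad configurations, to get $O_r(n^4)$ for $r\ne1$. Petsinis, Pavlogiannis, and
Karras~\cite{PPK23} proved a bound of $n^5$ for a variant of dB. Mixtures of the two rules go
back to~\cite{ZKDH13,TPCN20}. A companion paper to~\cite{BHMN26} gives, for $r>\alpha^2$, a
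fixation probability of at least $|S_0|/n^2$ from an initial set $S_0$, and an expected time of
at most $4n^7r/(r-1)$ conditioned on fixation \cite[Theorems~3.12 and~3.13]{BHMN25}. Both
follow from Theorem~\ref{thm:almost} below.

Our two ingredients are known. The signs of the Bd and dB drifts of the degree sum were already
observed in~\cite{BHMN26}, within the case $\lambda\le1/2$. Bounding a hitting time through a
quadratic function of a sub- or supermartingale is a standard device, used for example by Luby,
Randall, and Sinclair~\cite{LRS01}. It is applied to neutral mutants ($r=1$)
in~\cite{DGM14,BHMN26}. Our contribution is to notice that these two ingredients alone give the
whole theorem for advantageous mutants and every $\lambda$.

\paragraph{Organization}
Section~\ref{sec:prelim} sets up the model and states two standard tools.
Section~\ref{sec:main} proves the theorems for almost regular and random graphs.
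Section~\ref{sec:conclusion} lists some questions. The routine analysis of the sampling
algorithm is in Appendix~\ref{app:fpras}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Models and Notation}
\paragraph{Graph notation.}
Throughout, $G=(V,E)$ is a simple undirected graph on $n\ge2$ vertices. We write $\deg_u$ for
the degree of $u$, and $\delta$ and $\Delta$ for the minimum and maximum degrees. For
$S\subseteq V$, let $\bdry(S)$ be the set of pairs $(u,v)$ of adjacent vertices with $u\in S$
and $v\notin S$. The \emph{edge connectivity} is
$\kappa=\min_{\varnothing\ne S\subsetneq V}|\bdry(S)|$. Thus $\kappa\le\delta$, and
$\kappa\ge1$ exactly when $G$ is connected. In $G(n,p)$, each pair of vertices is joined
independently with probability $p$.

\paragraph{The mixed Moran process.}
Let $G$ be connected. A \emph{configuration} is the set $S\subseteq V$ of mutants. Vertices in
$S$ have fitness $r$, and the others (residents) have fitness $1$. Independently of the past, a
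step uses the first rule below with probability $\lambda\in[0,1]$, and otherwise the second.
\begin{itemize}
\item \textbf{Birth-death (Bd).} Draw a vertex with probability proportional to fitness. A
uniformly random neighbor takes its type.
\item \textbf{death-Birth (dB).} Draw a vertex uniformly. It takes the type of a neighbor drawn
with probability proportional to fitness.
\end{itemize}
Let $S_t$ be the configuration after $t$ steps and $\tau=\min\{t:S_t\in\{\varnothing,V\}\}$.
The absorption time is $\E[\tau]$, and the fixation probability $\fp(S_0)$ is the probability
that the process reaches $V$. In a given configuration, $w$ denotes the total fitness of all
vertices and $w_u$ the total fitness of the neighbors of $u$. For $r\ge1$,
\begin{equation}\label{eq:fitness}
w\le rn,\qquad \deg_u\le w_u\le r\deg_u .
\end{equation}

\subsection{Technical tools}
For random graphs we use the following form of the Chernoff bound.

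\begin{theorem}[Chernoff bound, {\cite[Corollary~4.6]{MU17}}]\label{thm:chernoff}
If $Y$ is binomial with mean $\mu$ and $0<\gamma<1$, then
$\Pr(|Y-\mu|\ge\gamma\mu)\le2\exp(-\gamma^2\mu/3)$.
\end{theorem}

An FPRAS takes $\varepsilon\in(0,1)$, runs in time polynomial in the input size and
$1/\varepsilon$, and with probability at least $3/4$ has relative error at most $\varepsilon$.
As usual, we regard one step of the process as simulable in polynomial time. The next statement
is the classical method of sampling until a fixed number of successes~\cite{Hal45,DKLR00}.
Appendix~\ref{app:fpras} gives the proof.

\begin{theorem}[FPRAS]\label{thm:fpras}
Suppose that $\fp(S_0)>0$ and that we are given $B$ with $\E[\tau]\le B\cdot\fp(S_0)$. Then
$O(B/\varepsilon^2)$ simulated steps suffice to estimate $\fp(S_0)$ within relative error
$\varepsilon$, with probability at least $3/4$.
\end{theorem}

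\section{Almost Regular Graphs and Random Graphs}\label{sec:main}
We start with a deterministic condition on the degrees, and afterwards check that random graphs
meet it.

\begin{definition}[Almost regular]
We call $G$ \emph{$\alpha$-almost regular} if $\Delta\le\alpha\delta$.
\end{definition}

\begin{theorem}[Almost regular graphs]\label{thm:almost}
Let $G$ be connected and $\alpha$-almost regular, and let $r\ge\alpha^2$. For every
$\lambda\in[0,1]$ and every $S_0\subseteq V$,
\[
\fp(S_0)\ge\frac{|S_0|}{\alpha n}
\qquad\text{and}\qquad
\E[\tau]\le\frac{\alpha^2n^3\Delta}{\kappa}\cdot\fp(S_0).
\]
In particular, $\E[\tau]\le rn^4$, and $\fp(S_0)\ge1/(\sqrt r\,n)$ if $S_0\ne\varnothing$.
\end{theorem}

\begin{proof}
Let $\phi(S)=\sum_{u\in S}\deg_u$. Condition on $S_t=S\notin\{\varnothing,V\}$ and on the rule
used in the next step. For $(u,v)\in\bdry(S)$, let $a_{uv}$ be the probability that the mutant
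$u$ replaces $v$, and $b_{uv}$ the probability that the resident $v$ replaces $u$. These events
change $\phi$ by $+\deg_v$ and $-\deg_u$, and no other outcome changes it. By $r\ge\alpha^2$
and~\eqref{eq:fitness}, respectively,
\begin{align*}
\text{Bd:}\qquad
a_{uv}\deg_v&=\frac{r}{w\deg_u}\,\deg_v\ \ge\ \frac{\alpha}{w}\ \ge\
\frac{1}{w\deg_v}\,\deg_u=b_{uv}\deg_u,\\
\text{dB:}\qquad
a_{uv}\deg_v&=\frac{r}{n\,w_v}\,\deg_v\ \ge\ \frac1n\ \ge\
\frac{1}{n\,w_u}\,\deg_u=b_{uv}\deg_u.
\end{align*}
Under both rules, \eqref{eq:fitness} also gives $a_{uv}\ge1/(n\Delta)$. Summing over
$\bdry(S)$, the increment $X=\phi(S_{t+1})-\phi(S)$ satisfies
\[
\E[X]\ge0,\qquad \E[X^2]\ge c:=\frac{\kappa\delta^2}{n\Delta},
\qquad\text{and so}\qquad
\E\big[(\phi(S)+X)^2\big]\ge\phi(S)^2+c .
\]

Now drop the conditioning and add up the first $T$ steps. Nothing changes after absorption, so
\[
\E[\phi(S_T)]\ge\phi(S_0),\qquad
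\E[\phi(S_T)^2]\ge c\sum_{t=0}^{T-1}\Pr(\tau>t).
\]
Since $\phi$ is bounded, the second inequality shows that $\E[\tau]<\infty$. Hence $\phi(S_T)$
eventually equals $\phi(V)$ with probability $\fp(S_0)$, and $0$ otherwise. Letting
$T\to\infty$, we get
\[
\fp(S_0)\,\phi(V)\ge\phi(S_0),\qquad \fp(S_0)\,\phi(V)^2\ge c\,\E[\tau].
\]
Substituting $\phi(S_0)\ge\delta|S_0|$ and $\phi(V)\le\alpha\delta n$ gives the two bounds. The
last assertion follows from $\alpha^2\le r$, $\Delta\le n$, and $\kappa\ge1$.
\end{proof}

\begin{remark}
The proof conditions on the rule, so the theorem remains true if an adversary who sees the past
chooses the rule at each step. The second bound also shows that the expected time conditioned
on fixation, which is at most $\E[\tau]/\fp(S_0)$, is at most $\alpha^2n^4$. Our constant in
$O_r(n^4)$ is $\alpha^2\le r$, whereas the proof in~\cite{BHMN26} gives a constant of order
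$r/(r-1)$. Ours is the better one for $r$ near $1$, and theirs for large $\alpha$.
\end{remark}

We turn to random graphs. One union bound over all cuts gives connectivity, almost regularity,
and a lower bound on $\kappa$.

\begin{theorem}[Random graphs]\label{thm:random}
Let $r>1$, and put $\alpha=\min\{\sqrt r,2\}$ and $\gamma=(\alpha-1)/(\alpha+1)$. With
probability at least $1-4n\exp(-\gamma^2np/6)$, the graph $G\sim G(n,p)$ is connected and, for
every $\lambda\in[0,1]$ and every nonempty $S_0\subseteq V$,
\[
\fp(S_0)\ge\frac{|S_0|}{2n},\qquad \E[\tau]\le8n^3,
\]
and $\fp(S_0)$ has an FPRAS that simulates $O(n^3/\varepsilon^2)$ steps. For fixed $r$ and
$p=\omega(\log n/n)$, this probability is $1-\exp(-\Omega_r(np))$.
\end{theorem}

\begin{proof}
Let $q=n\exp(-\gamma^2np/6)$. We may assume $q\le1/2$, as otherwise there is nothing to prove.
For a set $S$ of size $1\le k\le n/2$, the variable $|\bdry(S)|$ is binomial with mean
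$k(n-k)p\ge knp/2$. There are at most $n^k$ such sets. By Theorem~\ref{thm:chernoff}, except
with probability $\sum_{k\ge1}2q^k\le4q$, all these variables lie between $1-\gamma$ and
$1+\gamma$ times their means.

Suppose they do. The singletons give $\Delta\le(1+\gamma)(n-1)p$. Every cut has a side of size
$k\le n/2$, and $k(n-k)\ge n-1$, so $\kappa\ge(1-\gamma)(n-1)p>0$. Thus $G$ is connected and
$\Delta\le\alpha\kappa\le\alpha\delta$. Theorem~\ref{thm:almost} now gives
$\fp(S_0)\ge|S_0|/(2n)$ and $\E[\tau]\le\alpha^3n^3\,\fp(S_0)\le8n^3\,\fp(S_0)$, and
Theorem~\ref{thm:fpras} with $B=8n^3$ gives the FPRAS.
\end{proof}

\section{Conclusion and Discussion}\label{sec:conclusion}
The degree sum is a submartingale for both update rules at once, and this is enough to control
any mixture of them on almost regular graphs. We close with three questions.
\begin{enumerate}
\item Our argument uses the mutants' advantage only to keep the drift nonnegative. For fixed
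$r>1$ and $p=\omega(\log n/n)$, is the absorption time on $G(n,p)$ in fact $O_r(n\log n)$, and
the fixation probability $\Omega_r(1)$?
\item The hypothesis $r\ge\alpha^2$ compares $r$ with the degrees only in the line for Bd
steps. How far can it be weakened by a potential adapted to $\lambda$?
\item The question from~\cite{BHMN26} about arbitrary connected graphs is not settled here. For
which $\lambda$ and $r$ is the absorption time polynomial on all of them?
\end{enumerate}

\appendix
\section{Proofs for Preliminaries}\label{app:fpras}

\begin{proof}[Proof of Theorem~\ref{thm:fpras}]
If $S_0=V$, output $1$. Otherwise write $f=\fp(S_0)$ and $k=\lceil32/\varepsilon^2\rceil$. Run
independent copies of the process from $S_0$, one after another, until $k$ of them have reached
$V$. Output $k/M$, where $M$ is the number of runs. Give up if the total number of steps would
exceed $8kB$.

First ignore the cutoff. Then $M$ is a sum of $k$ independent geometric variables, each with
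mean $1/f$ and variance at most $1/f^2$. By Chebyshev's inequality,
$|Mf/k-1|\le\varepsilon/2$ except with probability $4/(k\varepsilon^2)\le1/8$, and in that case
$|k/M-f|\le\varepsilon f$. Whether a run takes place depends only on the earlier runs, so the
expected total number of steps is $\E[M]\,\E[\tau]=(k/f)\,\E[\tau]\le kB$. By Markov's
inequality, we give up with probability at most $1/8$. The total failure probability is at most
$1/4$.
\end{proof}

\end{document}
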